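\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\let\leq\leqslant
\let\geq\geqslant

\title{Dimension and cut vertices without Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trotter, Walczak and Wang proved that a poset whose blocks have dimension at most $d$ has dimension at most $d+2$, and that this bound is attained for every $d\geq 1$.
Their examples come from the Product Ramsey Theorem, and they asked for examples of modest size.
We give short, self-contained proofs of both halves of their theorem.
The upper bound is a single induction in which all $d+2$ linear extensions are written down explicitly.
For the lower bound, we glue $2d+3$ copies of a small poset at one point and look at the first and last points of each linear extension.
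The resulting examples have $O(d^2)$ points.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite, and we use the standard terminology of \cite{Tro92}.
A \emph{block} of a graph is a maximal connected subgraph with no cut vertex of its own, so bridges and isolated vertices count as blocks.
The \emph{blocks} and \emph{components} of a poset are the subposets induced on the blocks and components of its cover graph, and a poset with one component is \emph{connected}.

Our purpose is to give a simple proof of the following result.
Apart from the bound on the number of points, it is the main theorem of Trotter, Walczak and Wang \cite{TWW18}.

\begin{theorem}
\label{thm:main}
Let\/ $d\geq 1$.
A poset all of whose blocks have dimension at most\/ $d$ has dimension at most\/ $d+2$.
Moreover, there is such a poset of dimension exactly\/ $d+2$ with at most\/ $6d^2+13d+7$ points.
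\end{theorem}

Section~\ref{sec:background} describes earlier work and what we take from it, and Section~\ref{sec:essentials} fixes notation.
The inequality is proved in Section~\ref{sec:upper} and the examples are constructed in Section~\ref{sec:lower}.
These two sections are independent of each other, and neither relies on a cited result.
Section~\ref{sec:closing} states a question which remains.

\section{Background and earlier work}
\label{sec:background}

The case $d=1$ goes back to Trotter and Moore \cite{TM77}, who showed that $3$ is the largest dimension of a poset whose cover graph is a tree.
Sharpness for $d=2$ follows from an example of Felsner, Trotter and Wiechert \cite{FTW15}, in which $17$ four-point ``diamonds'' share one point.

The general upper bound is proved in \cite{TWW18} in two stages.
First, $d$ linear extensions are built by merging the blocks one at a time.
Then the pairs left unreversed are analyzed by means of ``tails'' and divided into two sets, each of which is shown to contain no alternating cycle.
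Our first $d$ linear extensions are essentially theirs, and the remaining pairs fall into two classes for the same reason.
The difference is that we prove a statement about a poset with a distinguished point, which lets us give the last two extensions by a formula and examine only one block.
For trees, explicit realizers in a similar spirit have been given by Abram and Segovia \cite{AS25}.

The larger simplification is in the lower bound.
In \cite{TWW18}, a diamond is attached to every point of a product of $d$ very long chains, and the Product Ramsey Theorem is applied with $(d+1)^{d+2}$ colors.
The authors pose the construction of examples of modest size as a challenge.
We keep their idea of using a standard example inside a product of chains to label $d$ of the linear extensions, and we combine it with the idea from \cite{FTW15} of gluing many copies of one poset at a common point.
The Ramsey argument is replaced by the observation that $d+1$ linear orders have only $2d+2$ ends.

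Blocks have since been studied for Boolean dimension \cite{MMT20} and for local dimension \cite{BGT20}.
Both papers quote the theorem from \cite{TWW18}, and we are not aware of another proof for general $d$.

\section{Essentials on dimension}
\label{sec:essentials}

A \emph{realizer} of a poset $P$ is a nonempty list of linear extensions of $P$, not necessarily distinct, such that whenever $x\not\leq y$ in $P$, we have $x>y$ in some member of the list.
The \emph{dimension} $\dim(P)$, introduced by Dushnik and Miller \cite{DM41}, is the least length of a realizer.
Repeating an extension gives realizers of every greater length, and restricting a realizer shows that dimension cannot increase on passing to a subposet.
A subposet of a product of $d$ chains has dimension at most $d$: for the $i$th extension, sort the points by their $i$th coordinate and break ties lexicographically.

Given linear orders $A_1,\ldots,A_m$ on disjoint, possibly empty sets, we write $[A_1<\cdots<A_m]$ for their concatenation.
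If every component of $P$ has a realizer of length $t\geq 2$, then so does $P$.
Indeed, we can concatenate the $i$th extensions of the components, listing the components in one order for $i=1$ and in the opposite order for $i>1$.

\section{Proof of the upper bound}
\label{sec:upper}

We start by recording how a connected poset splits along a block.

\begin{proposition}
\label{pro:split}
Let\/ $B$ be a block of a connected poset\/ $P$.
Delete the edges of\/ $B$ from the cover graph of\/ $P$, and for\/ $u\in B$, let\/ $P_u$ be the subposet induced on the component containing\/ $u$.
Then the subposets\/ $P_u$, $u\in B$, are pairwise disjoint and cover\/ $P$, and for\/ $x\in P_u$ and\/ $y\in P_v$ with\/ $u\neq v$,
\begin{equation}
\label{eq:split}
x<y\text{ in }P\quad\Longleftrightarrow\quad x\leq u<v\leq y\text{ in }P.
\end{equation}
Also, each\/ $P_u$ is connected, and each of its blocks is contained in a block of\/ $P$.
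\end{proposition}

\begin{proof}
Since $P$ is connected, every component left after the deletion meets $B$.
None meets $B$ twice, for a shortest path in it between distinct points of $B$ could be added to $B$ without creating a cut vertex.
It follows that a path in the cover graph can enter or leave $P_u$ only at $u$.
Applying this to a saturated chain from $x$ to $y$ gives \eqref{eq:split}.
By \eqref{eq:split}, no point outside $P_u$ lies between two points of $P_u$.
So the cover graph of $P_u$ is the component used to define it, and the last assertion follows.
\end{proof}

By the remark on components in Section~\ref{sec:essentials}, the upper bound in Theorem~\ref{thm:main} is a consequence of the next claim.

\begin{claim}
\label{cla:rooted}
Let\/ $P$ be a connected poset whose blocks have dimension at most\/ $d$, and let\/ $r\in P$.
Then\/ $P$ has a realizer\/ $L_1,\ldots,L_d,M,N$ such that\/ $\{x\colon x\leq r\text{ in }P\}$ is an initial segment of\/ $M$ and\/ $\{x\colon x\geq r\text{ in }P\}$ is a final segment of\/ $N$.
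\end{claim}

\begin{proof}
We use induction on $|P|$, the case $|P|=1$ being trivial.
Let $|P|\geq 2$, and split $P$ along a block $B$ containing $r$, as in Proposition~\ref{pro:split}.
Since $|B|\geq 2$, the induction hypothesis applies to each $P_u$ with distinguished point $u$.
It gives a realizer of $P_u$ of the form
\[L_1(u),\ \ldots,\ L_d(u),\quad [D_u<X_u],\quad [Y_u<U_u],\]
where $D_u$ consists of the points $x\in P_u$ with $x\leq u$, and $U_u$ of those with $x\geq u$.

Take a realizer $K_1,\ldots,K_d$ of $B$, and obtain $L_j$ from $K_j$ by replacing each point $u$ with $L_j(u)$.
Next, take a linear extension $[u_1<\cdots<u_m]$ of $B$ in which the points $u\leq r$ come first, and a linear extension $[v_1<\cdots<v_m]$ of $B$ in which the points $v\geq r$ come last.
Set
\begin{align*}
M&=[D_{u_1}<\cdots<D_{u_m}<X_{u_m}<\cdots<X_{u_1}],\\
N&=[Y_{v_m}<\cdots<Y_{v_1}<U_{v_1}<\cdots<U_{v_m}].
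\end{align*}
By \eqref{eq:split}, the set $\{x\colon x\leq r\text{ in }P\}$ is the union of the sets $D_u$ with $u\leq r$, so it is an initial segment of $M$.
The condition on $N$ is dual.

On each $P_u$, our $d+2$ orders restrict to the given realizer.
It remains to consider $x\in P_u$ and $y\in P_v$ with $u\neq v$.
If $x<y$ in $P$, then $u<v$, $x\in D_u$ and $y\in U_v$ by \eqref{eq:split}, so $x<y$ in all $d+2$ orders.
Otherwise, \eqref{eq:split} leaves three possibilities:
\begin{itemize}
\item $u\not<v$ in $P$, and then $u>v$ in some $K_j$, so that $x>y$ in $L_j$;
\item $u<v$ in $P$ and $x\in X_u$, and then $x>y$ in $M$;
\item $u<v$ in $P$ and $y\in Y_v$, and then $x>y$ in $N$.
\end{itemize}
Thus the $d+2$ orders are linear extensions of $P$ and form a realizer.
\end{proof}

\section{Proof that the upper bound is attained}
\label{sec:lower}

In view of the upper bound, it suffices to construct a poset of the stated size which has blocks of dimension at most $d$ and no realizer of length $d+1$.
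We assume $d\geq 2$ and treat $d=1$ at the end of the section.

Order $\{-1,0,1\}^d$ coordinatewise.
Let $Q$ be the subposet consisting of the least point, the greatest point, the center $w=(0,\ldots,0)$, and the points
\begin{align*}
a_i&=(-1,\ldots,-1,1,-1,\ldots,-1),\\
b_i&=(1,\ldots,1,-1,1,\ldots,1),\\
c_i&=(1,\ldots,1,0,1,\ldots,1)
\end{align*}
for $i=1,\ldots,d$, where the exceptional entry is in position $i$.
(When $d=2$, we have $a_1=b_2$ and $a_2=b_1$, which does no harm.)
Both $a_i$ and $b_i$ are incomparable to $w$, and
\[w<c_i,\qquad a_i\not\leq c_i,\qquad a_i\leq b_j<c_j\quad\text{for }i\neq j.\]

Form $P$ from $2d+3$ disjoint copies of $Q$ by identifying their centers to a single point $w$.
Each copy keeps its order, and points $x,y\neq w$ from different copies satisfy $x<y$ exactly when $x<w<y$.
Such points are never adjacent in the cover graph, so every block of $P$ lies in one copy of $Q$ and has dimension at most $d$.
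Also,
\[|P|\leq(2d+3)(3d+2)+1=6d^2+13d+7.\]

Suppose that $L_1,\ldots,L_{d+1}$ is a realizer of $P$.
At most $2d+2$ points are first or last in one of these orders, and $w$ is not among them.
Hence some copy of $Q$ contains none of these points.
From now on, $Q$, $a_i$, $b_i$ and $c_i$ refer to that copy.

\begin{claim}
\label{cla:twice}
If\/ $x\in Q$ is incomparable to\/ $w$, then\/ $x>w$ in at least two of\/ $L_1,\ldots,L_{d+1}$, and\/ $x<w$ in at least two of them.
\end{claim}

\begin{proof}
Choose $i$ with $x>w$ in $L_i$, and let $z$ be the last point of $L_i$.
Then $z$ is the greatest point of another copy, so $w<z$ and $x\not\leq z$ in $P$.
Hence $x>z>w$ in some $L_j$, and $j\neq i$ because $z$ is last in $L_i$.
The second statement is dual.
\end{proof}

For each $i$, some member of the realizer has $a_i>c_i$.
No member does this for two indices $i\neq j$, as it would have $a_i>c_i>a_j>c_j>a_i$; this is the usual argument for standard examples \cite{DM41}.
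After relabeling the extensions, we therefore have
\[a_i>c_i>w\quad\text{in }L_i\qquad\text{for }i=1,\ldots,d.\]

Let $2\leq j\leq d$.
For every $i\leq d$ other than $j$, we have $b_j\geq a_i>w$ in $L_i$.
Only $L_j$ and $L_{d+1}$ are left, so Claim~\ref{cla:twice} forces $b_j<w$ in both of them.
Since $a_1\leq b_j$ in $P$, also $a_1<w$ in both.
Letting $j$ vary, we find that $a_1<w$ in all of $L_2,\ldots,L_{d+1}$.
This contradicts Claim~\ref{cla:twice} for $x=a_1$, so $\dim(P)=d+2$.

For $d=1$, we use a seven-point poset from \cite{TM77}, whose only strict comparabilities are $a_i<c_i$ and $w<c_i$ for $i=1,2,3$.
Its blocks are two-point chains.
Suppose that $L_1,L_2$ is a realizer.
By symmetry, we may assume that $c_1<c_2<c_3$ in $L_1$, and then $c_3<c_2<c_1$ in $L_2$.
Since $a_2<c_2<c_3$ in $L_1$, we must have $a_2>c_3>w$ in $L_2$.
Since $a_2<c_2<c_1$ in $L_2$, we must have $a_2>c_1>w$ in $L_1$.
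But $a_2$ is incomparable to $w$.
This contradiction finishes the proof of Theorem~\ref{thm:main}.

\section{Closing comments}
\label{sec:closing}

Let $f(d)$ be the least number of points in a poset of dimension $d+2$ whose blocks have dimension at most $d$.
Hiraguchi \cite{Hir51} proved that a poset on $n\geq 4$ points has dimension at most $n/2$.
Together with Theorem~\ref{thm:main}, this gives
\[2d+4\leq f(d)\leq 6d^2+13d+7.\]
We do not know whether $f(d)$ grows linearly.

The challenge in \cite{TWW18} concerns three problems, of which the one on blocks is settled here.
The other two involve the width of a poset after the removal of an antichain and representations by spheres, and our argument does not address them.

\begin{thebibliography}{9}

\bibitem{AS25}
A.~Abram and A.~Segovia, Dimension of unicycle posets, arXiv:2505.16837, 2025.

\bibitem{BGT20}
B.~Bosek, J.~Grytczuk, and W.~T. Trotter, Local dimension is unbounded for planar posets, \emph{Electron. J. Combin.} 27(4) (2020), P4.28.

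\bibitem{DM41}
B.~Dushnik and E.~W. Miller, Partially ordered sets, \emph{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{FTW15}
S.~Felsner, W.~T. Trotter, and V.~Wiechert, The dimension of posets with planar cover graphs, \emph{Graphs Combin.} 31 (2015), 927--939.

\bibitem{Hir51}
T.~Hiraguchi, On the dimension of partially ordered sets, \emph{Sci. Rep. Kanazawa Univ.} 1 (1951), 77--94.

\bibitem{MMT20}
T.~M\'esz\'aros, P.~Micek, and W.~T. Trotter, Boolean dimension, components and blocks, \emph{Order} 37 (2020), 287--298; arXiv:1801.00288.

\bibitem{Tro92}
W.~T. Trotter, \emph{Combinatorics and Partially Ordered Sets: Dimension Theory}, Johns Hopkins University Press, Baltimore, 1992.

\bibitem{TM77}
W.~T. Trotter and J.~I. Moore, The dimension of planar posets, \emph{J. Combin. Theory Ser. B} 22 (1977), 54--67.

\bibitem{TWW18}
W.~T. Trotter, B.~Walczak, and R.~Wang, Dimension and cut vertices: an application of Ramsey theory, in: \emph{Connections in Discrete Mathematics} (S.~Butler, J.~Cooper, and G.~Hurlbert, eds.), Cambridge University Press, 2018, 187--199; arXiv:1505.08162.

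\end{thebibliography}

\end{document}
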